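# Withholding, Misreporting, and Verification: A Maximum Principle for Disclosure with Random Costs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study disclosure when a manager chooses among arbitrarily many messages and privately knows what each would cost her. She can withhold part of her evidence, misreport, or pay for verification. The message space is any Polish space, and values and costs can be arbitrarily correlated. If the costs of unverified messages satisfy a triangle inequality, there is a truth-leaning equilibrium that every manager weakly prefers to every other. It is the highest price schedule that investors can finance, and a neologism test selects it. This extends the maximum principle of Bertomeu, Cheynel and Hu (2026) from binary to general disclosure. In finite games, every violation of the triangle inequality makes the principle fail for some distribution of managers. We also give conditions for uniqueness, an iterative formula for evidence games, and an extension of the Hart–Kremer–Perry commitment theorem to random verification costs.

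## 1 Introduction

The theory of voluntary disclosure has been generalized in two separate directions. The first enriches the friction. Bertomeu, Cheynel and Hu (2026, hereafter BCH) treat the disclosure cost of Jovanovic (1982) and Verrecchia (1983), the uncertain information endowment of Dye (1985) and Jung and Kwon (1988), and the market for lemons of Akerlof (1970) as cases of one privately observed random cost. Their model may have many equilibria, but these are ranked by the non-disclosure price, and neologisms select the highest. They call this the maximum principle. Their manager has only two actions.

The second direction enriches the messages. In the evidence games of Hart, Kremer and Perry (2017, hereafter HKP), the manager can present any part of her evidence, and the truth-leaning refinement yields a unique outcome. Each message, however, is either free or impossible.

Actual managers face many messages and many costs at once. BCH conclude by identifying general message spaces and competing channels of communication as the two things their theory leaves out. The difficulty is that the equilibrium is no longer described by one number. A higher price for one message draws managers away from the others, and this may raise or lower their prices. There is no evident reason for equilibria to be ranked. With a continuum of messages, even existence is in doubt.

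In this study, we identify the condition under which the maximum principle holds with a general message space. It is a triangle inequality: a manager can send any message for no more than the cost of imitating a better manager plus that manager's cost of sending it. The condition covers the BCH model, evidence games, penalties for concealment, and misreporting with a random fixed cost and a subadditive variable cost. It places no restriction on the cost of verification.

Our main result, Proposition 3.1, is that under this condition a greatest truth-leaning equilibrium exists. It requires no single crossing, log-concavity, independence, density, or compactness. Proposition 3.2 shows that neologisms select this equilibrium. Proposition 3.3 gives uniqueness when messages are finite and verification is free or impossible. Proposition 3.4 shows that the triangle inequality is necessary. For evidence games, Section 4 computes the equilibrium and shows that investors gain nothing from commitment.

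The proof constructs the highest price schedule at which investors can avoid losses, and then shows that they make no profit there. The second step is the hard one. A manager's overpayment depends on which costly message she sends, so subsidies are not conserved when managers are reassigned, and the flow arguments used for costless evidence do not apply. We use a separating multiplier to change units so that subsidies are conserved. Optimal transport then produces a price increase whenever a profit remains.

The closest work on selection is Bertomeu and Cianciaruso (2018). They adapt Farrell's (1993) neologisms to disclosure, allow disclosure costs, and prove existence under a convexity condition together with complete or nested evidence. Gieczewski and Titova (2026) allow deviations over several messages in finite games without message costs. Rappoport (2025) characterizes finite costless evidence games, Jiang (2019) treats countable ones under a chain condition, and Gao (2026) treats a continuous model of data disclosure. Kartik (2009) studies one-dimensional lying with a known cost function. Marinovic (2013) and Bertomeu and Marinovic (2016) study managers who may be able to lie. To our knowledge, no earlier result gives a greatest equilibrium with privately known costs on a general message space.

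Several ingredients come from elsewhere. Our triangle inequality is a costly version of normality (Bull and Watson 2007), and related conditions appear in mechanism design (Kartik and Tercieux 2012; Kephart and Conitzer 2016). The ranking of lemons equilibria goes back to Wilson (1980). The idea of taking the best allocation that investors can safely finance is in Maskin and Tirole (1992).

Section 2 presents the model. Section 3 treats existence, selection, and uniqueness. Section 4 specializes to evidence games, and Section 5 concludes. Proofs are in the Appendix.

## 2 A General Disclosure Model

A manager privately observes a type $\theta$, drawn from a Borel probability $\Pr$ on a Polish space $\Theta$. Unverified messages belong to a Polish space $M$. The type determines four things:

- the firm's value $x\geq 0$, with $\mathbb E(x)<\infty$;
- a verification cost $c\in(-\infty,\infty]$;
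- a truthful message $t\in M$;
- a cost $k(m)\in[0,\infty]$ for each message $m$, with $k(t)=0$.

The maps $x,c,t$ are Borel, and $k$ is jointly lower semicontinuous in $(\theta,m)$. We suppress $\theta$, and use primes for the characteristics of a second type $\theta'$. The truthful message need not reveal $x$.

The manager either verifies her value and receives $x-c$, or sends a message $m$ and receives $P(m)-k(m)$. Here $P:M\to[0,\infty)$ is a Borel *price schedule*. Her best message payoff and her overall payoff are
$$u_P=\sup_{m\in M}\{P(m)-k(m)\},\qquad U_P=\max\{u_P,\;x-c\}.$$

**Definition 2.1.** An *equilibrium* is a price schedule $P$ and a mixed strategy $\sigma$ such that, almost surely, the chosen action attains $U_P$ and $P(m)=\mathbb E(x\mid m)$ for the message sent. It is *truth-leaning* if, almost surely, a manager who sends $m\neq t$ has $u_P\geq x$.

Truth-leaning says that nobody misreports in order to receive less than she is worth. In evidence games it is implied by the refinement of HKP. In the BCH model it is vacuous.

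**Assumption 2.1 (triangle inequality).** Whenever $x'<x$,
$$k'(m)\leq k'(t)+k(m)\qquad\text{for all }m\in M.\tag{2.1}$$

We maintain this assumption except in Proposition 3.4 and Example 3.1. We use it through the following consequence, valid for every schedule $P$:
$$u_P(\theta')\geq u_P(\theta)-k'(t)\qquad\text{whenever }x'<x.\tag{2.2}$$
Thus, if a better offer draws a manager away from her truthful message, it also draws away the worse managers who were imitating her.

*Example 1: Binary disclosure.* Let $M$ consist of one message, silence. This is the BCH model, with any joint distribution of $(x,c)$.

*Example 2: Partial evidence (Shin 2003; Pae 2005; Dye and Finn 2007; HKP).* Let $M$ carry a closed partial order $\preceq$, with $k(m)=0$ if $m\preceq t$ and $k(m)=\infty$ otherwise. For instance, $t$ lists the signals the manager has received, and $m\preceq t$ means that $m$ omits some of them. Signals may be continuous and correlated. The payoff $x-c$ may come from an audit or, as in a market for lemons, from retaining the asset.

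*Example 3: Costly concealment.* In Example 2, let each item of evidence include a random nonnegative penalty for omitting it, which is revealed if the item is disclosed. For $m\preceq t$, let $k(m)$ be the sum of the penalties on omitted items.

*Example 4: Misreporting.* Let $x=v(t)$ for a Borel function $v$. For $m\neq t$, let
$$k(m)=\ell+d(t,m)+\varepsilon_m.$$
Here $d\geq0$ is lower semicontinuous, vanishes on the diagonal, and satisfies the triangle inequality. It could be a norm on multidimensional reports, or a concave power of one. The fixed cost $\ell\in[\eta,\infty]$ is privately known, as in Khalmetski and Sliwka (2019). So are the shocks $\varepsilon_m\in[0,\eta]$, which are continuous in $m$. Inequality (2.1) holds because $\varepsilon'_m\leq\eta\leq\ell$.

## 3 Existence, Selection, and Uniqueness

We first describe the schedules that investors can finance. Let
$$O_P=\{\theta: u_P>\max(x,\,x-c)\}$$
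be the set of managers who strictly prefer their best message both to verification and to receiving their true value. Investors lose money on these managers. They make money on undervalued managers who report truthfully instead of verifying. On a Borel set of messages $D$, this gain is at most
$$S_P(D)=\mathbb E\big[(x-P(t))^+;\ x-c\leq P(t),\ t\in D\big].$$

**Definition 3.1.** A schedule $P$ is *solvent* if the managers in $O_P$ can be assigned, possibly at random, to messages that are optimal for them so that
$$\mathbb E\big[P(m)-x;\ \theta\in O_P,\ m\in D\big]\leq S_P(D)\qquad\text{for every Borel }D.$$

In Example 1, absent ties, solvency reads $\mathbb E[x-P;\ x-c<P]\geq0$. The BCH equilibria are the roots of this expression.

**Proposition 3.1 (maximum principle).** *Every truth-leaning equilibrium has a solvent price schedule. There is a truth-leaning equilibrium $(\bar P,\bar\sigma)$ such that $u_P\leq u_{\bar P}$ almost surely for every solvent $P$. Hence almost every manager weakly prefers $(\bar P,\bar\sigma)$ to any given truth-leaning equilibrium.*

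We call this the *maximal equilibrium*, and write $\bar u=u_{\bar P}$ and $\bar U=U_{\bar P}$. It also involves the least verification: a manager who strictly prefers to verify in it verifies in every truth-leaning equilibrium.

The proof has three steps. First, solvent schedules are closed under maxima and increasing limits, so there is a greatest one. Second, by the triangle inequality, undervalued managers do not want to misreport at that schedule. Third, any profit that investors cannot dissipate can finance a further price increase, so profits can be brought to zero on every message.

We turn to selection. With many messages, a deviation may have to use several at once, as in Matthews, Okuno-Fujiwara and Postlewaite (1991).

**Definition 3.2.** Fix an equilibrium with payoff $U$. A *neologism* offers fresh copies of the messages, at the same costs and at prices $Q$. It is *credible* if $\Pr(u_Q>U)>0$ and there is a strategy under which, almost surely:

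(a) managers with $u_Q>U$ send a fresh message, those with $u_Q<U$ do not, and each fresh message sent attains $u_Q$;

(b) $\mathbb E(x\mid m)\geq Q(m)$ for the fresh message sent;

(c) a manager who sends a fresh message $m\neq t$ has $u_Q\geq x$.

The equilibrium is *neologism-proof* if no neologism is credible.

The inequality in (b) becomes exact Bayesian pricing if senders can publicly spend the difference, as in the extended game of BCH. Condition (c) requires the deviation itself to be truth-leaning. It is vacuous in the binary model but is a restriction in general. Propositions 3.3 and 4.2 dispense with it for the usual single-price neologisms.

Say that costs are *diffuse* if, at every price schedule, almost every manager's optimal actions all have the same cost. This holds in Example 2 if $c\in\{0,\infty\}$, or if $x-c$ has no finite atoms given $t$. It also holds with finitely many messages and continuously distributed cost differences.

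**Proposition 3.2.** *The maximal equilibrium is neologism-proof. Every neologism-proof equilibrium has payoff $U\geq\bar U$ almost surely. Equality holds if that equilibrium is truth-leaning, or if costs are diffuse.*

With diffuse costs, neologisms therefore select one payoff among all equilibria. The next result shows that, in finite games with diffuse costs, multiplicity among truth-leaning equilibria comes only from costly verification.

**Proposition 3.3.** *Suppose that $M$ is finite, costs are diffuse, and $\Pr(0<c<\infty)=0$. Then every truth-leaning equilibrium has payoff $\bar U$ almost surely. Moreover, for any message $m$ and price $q$, if $B=\{q-k(m)>\bar U\}$ has positive probability, then $\mathbb E(x\mid B)<q$.*

Random costs can also make the refinement unnecessary.

**Corollary 3.1.** *In Example 4, let $M$ be finite, $\ell>\eta>0$, and $c\in\{0,\infty\}$. Let the $\varepsilon_m$ be uniform on $[0,\eta]$, independent of each other and of everything else. Suppose that $\Pr(t=m,\ \ell=c=\infty)>0$ for each $m$. Then the game has exactly one equilibrium price schedule.*

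We now show that the triangle inequality is the right condition. Call a pair $(t,k)$ a *reporting technology*.

**Proposition 3.4.** *Fix a finite $M$ and a finite list of reporting technologies such that every message is truthful for at least one of them. The following are equivalent.*

*(i) Inequality (2.1) holds for every ordered pair of technologies in the list.*

*(ii) For every joint distribution of these technologies, values, and verification costs, some truth-leaning equilibrium is weakly preferred by almost every manager to every other truth-leaning equilibrium.*

*If (i) fails, some distribution has two truth-leaning equilibria such that no equilibrium of any kind is weakly better than both for almost every manager.*

One natural violation is a partial disclosure that is costly for good managers and unavailable to bad ones, as when each signal carries its own disclosure cost (cf. Kirschenheiter 1997). One such message can leave no neologism-proof equilibrium, for the cream-skimming reason of Rothschild and Stiglitz (1976).

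**Example 3.1.** There are two messages, silence $\emptyset$ and $b$. Silence is free and verification is impossible. Types $l,h,w$ have probabilities in the ratio $10:10:1$, values $0,2,13$, and costs $k(b)=\infty,4,0$. Silence is truthful for $l$ and $h$, and $b$ is truthful for $w$.

Suppose $b$ is unused. Then $P(b)\leq P(\emptyset)=11/7$. No belief over the types able to send $b$ supports this price. Also, offering $b$ at price 2 attracts only $w$ and is credible.

Suppose $b$ is used. Then $h$ uses it with positive probability, since otherwise $P(b)=13$ and $h$ would deviate. So $P(b)\geq P(\emptyset)+4$, and $w$ sends $b$. If $h$ always sent $b$, its price would be $3<4$. Hence $h$ mixes, her payoff is $P(\emptyset)<1$, and $w$ receives at least 4. Offering silence at price 1 now attracts exactly $l$ and $h$, whose mean value is 1. This neologism is credible both in our sense and in that of BCH.

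We close the section with comparative statics for the competition between channels.

**Corollary 3.2.** *In the maximal equilibrium:*

*(i) If $c\geq0$ and each manager's verification cost weakly rises, then $\bar u$ weakly rises and the set of managers who strictly prefer verification shrinks.*

*(ii) Let $x=v(t)$. Suppose each manager's cost of every false message rises by a manager-specific amount $e\geq0$, and the assumptions of Section 2 still hold. Then $\min\{\bar P(t),x\}$ weakly rises, and the set of managers with $c>0$ who strictly prefer verification shrinks.*

By part (ii), stricter enforcement against misreporting crowds out costly verification.

## 4 Evidence Games with Random Verification Costs

We now specialize to Example 2, with $c\geq0$ and $\mathbb E(x^2)<\infty$. Let $\mathcal K$ be the cone of square-integrable functions of $t$ that are nondecreasing on a Borel set of probability one. Let $\Pi$ be the least-squares projection on $\mathcal K$, that is, isotonic regression (Brunk 1965). Define
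$$F(\varphi)=\begin{cases}x&\text{if }x-c\leq\varphi(t),\\ \varphi(t)&\text{otherwise.}\end{cases}$$

**Proposition 4.1.** *Every nonnegative solution of $\varphi=\Pi F(\varphi)$ is the message payoff of a truth-leaning equilibrium. The sequence $\varphi_0=\Pi x$, $\varphi_{n+1}=\Pi F(\varphi_n)$ decreases to $\bar u$.*

The starting point $\Pi x$ is the solution without verification, familiar in finite games from HKP and Rappoport (2025). Each round replaces the value of a manager who would verify by her current message payoff, and runs the regression again.

**Proposition 4.2.** *(i) Let $A\subseteq M$ be a Borel upper set and $q$ a price. If $B=\{t\in A,\ \bar U<q\}$ has positive probability, then $\mathbb E(x\mid B)<q$.*

*(ii) The minimum of $\mathbb E[(x-U_P)^2]$ over all price schedules is attained by a truth-leaning equilibrium.*

Part (i) says that no offer of the form "prove that your evidence lies in $A$ and receive $q$" breaks even on the managers it attracts.

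In part (ii), $U_P$ is the firm's market price, net of any verification cost. Investors who want this price to track $x$ gain nothing by committing to the prices of unverified messages. For $c=\infty$, this is the HKP theorem with quadratic loss. The minimizing equilibrium need not be the maximal one.

Finally, suppose that any communication is costly. Add a free action, silence, and let every other action cost an additional $e\in[0,\infty]$, privately observed and independent of $\theta$. The game then reduces to one equation of the BCH form.

**Corollary 4.1.** *Let $y^*$ be the largest $y\geq0$ such that*
$$\Gamma(y)\equiv\mathbb E[x-y;\ \bar U-e\leq y]\geq0.$$
*Then $\Gamma(y^*)=0$. There is an equilibrium in which silence is priced at $y^*$, managers with $\bar U-e\leq y^*$ are silent, and all others follow $\bar\sigma$ at prices $\bar P$. No single-price offer, for silence or for evidence in an upper set, breaks even on the managers it strictly attracts.*

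## 5 Conclusion

The maximum principle holds for general message spaces, and for simultaneous withholding, misreporting, and verification, provided worse managers can follow the managers they imitate. In finite games this condition is also necessary for the principle to hold for all distributions.

Two limitations remain. First, the triangle inequality excludes strictly convex reporting costs, such as those of Fischer and Verrecchia (2000), and generally excludes a separate positive cost for each disclosed item. Proposition 3.4 and Example 3.1 show that results for such models need distributional assumptions or another selection criterion. Second, with misreporting costs we have proved uniqueness only for finitely many messages.

## Appendix

**Preliminaries.** The function $u_P$ is upper semianalytic, hence universally measurable. We discard null sets of managers to make it Borel. We use two standard results.

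(F1) A Borel subset of a Polish space has a finer Polish topology, with the same Borel sets, in which finitely many given real Borel functions are continuous (Kechris 1995, Section 13). The cost $k$ remains lower semicontinuous under such a change.

(F2) Take two finite measures of equal mass on Polish spaces and a bounded lower semicontinuous cost $C$. There are a coupling $\pi$ and real Borel functions $G,\delta$, defined on sets of full measure, such that $\delta(m)-G(\theta)\leq C(\theta,m)$ on the product of those sets, with equality $\pi$-almost everywhere (Villani 2009, Theorem 5.10).

Define the slack
$$s_P(\theta,m)=\max\{u_P,\,x,\,x-c\}-P(m)+k(m)\geq0.$$
A *plan at $P$* is a measure $\gamma$ on $\{s_P=0\}$ whose marginal on $\Theta$ is at most $\Pr$. It *covers* a set if the marginal equals $\Pr$ there. Its *load* $L_\gamma$ is the marginal on $M$ of the nonnegative measure $(P(m)-x)\gamma$. Thus $P$ is solvent if and only if some plan covers $O_P$ and has load at most $S_P$. Let $S_P^\circ$ be defined like $S_P$, but with the strict inequality $x-c<P(t)$.

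**Lemma A.1.** *Suppose that every sender chooses a message attaining $u_Q$, has $x-c\leq u_Q$, and has $u_Q\geq x$ unless she is truthful. If $\mathbb E(x\mid m)\geq Q(m)$, then $\mathbb E[(Q(m)-x)^+;\ m\in\cdot\,]\leq S_Q$.*

*Proof.* The left side is at most $\mathbb E[(x-Q(m))^+;\ m\in\cdot\,]$. A sender with $x>Q(m)\geq u_Q$ is truthful and has $x-c\leq Q(t)$. So this measure is at most $S_Q$. ∎

**Lemma A.2.** *Let $P$ be solvent. Suppose a plan at $Q$ covers $O_Q\cap\{u_Q>u_P\}$ and has load at most $S_Q$. Then $P\vee Q$ is solvent.*

*Proof.* We have $u_{P\vee Q}=u_P\vee u_Q$. Assign a manager in $O_{P\vee Q}$ by the plan at $Q$ if $u_Q>u_P$, and by the plan at $P$ otherwise. The first group uses only messages with $Q>P$, where $S_{P\vee Q}=S_Q$. The second uses only messages with $P\geq Q$, where $S_{P\vee Q}=S_P$. ∎

**Lemma A.3.** *There is a solvent $\bar P$ such that every solvent $P$ satisfies $u_P\leq u_{\bar P}$ and $P(t)\leq\bar P(t)$ almost surely.*

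*Proof.* The zero schedule is solvent. By Lemma A.2, there is an increasing sequence of solvent schedules $P^n$ along which
$$\mathbb E[\arctan u_P+\arctan P(t)]$$
approaches its supremum over solvent schedules. Let $u^n=u_{P^n}\uparrow u$. Then $O_{P^n}\uparrow O=\{u>\max(x,x-c)\}$.

Let $\gamma^n$ be a plan witnessing the solvency of $P^n$, restricted to $O_{P^n}$, and put $\rho^n=(u^n-x)\gamma^n$. The marginal of $\rho^n$ on $M$ is at most $L_{\gamma^n}$, hence at most the finite measure $\mathbb E[x;\ t\in\cdot\,]$. Its marginal on $\Theta$ increases to $(u-x)1_O\Pr$, which is therefore finite. So $u<\infty$ almost surely.

Let $\bar P=\lim P^n$ where this limit is finite, and $\bar P=0$ elsewhere. A manager with $u<\infty$ cannot send a message whose limit price is infinite. Hence $u_{\bar P}=u$ and $\bar P(t)=\lim P^n(t)$ almost surely.

By (F1), make $O$ Polish and make $x$, $u$, and $\bar P$ continuous. The $\rho^n$ have dominated marginals, so they are tight. Let $\rho$ be a weak limit along a subsequence. Its marginal on $\Theta$ is $(u-x)1_O\Pr$.

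The function $s_{\bar P}$ is lower semicontinuous, and $s_{\bar P}\leq u-u^n$ holds $\rho^n$-almost everywhere. Dominated convergence gives $\int\min(1,s_{\bar P})\,d\rho=0$. Thus $\gamma=\rho/(u-x)$ is a plan at $\bar P$ that covers $O$.

For bounded continuous $f\geq0$ on $M$,
$$\int f\,dL_\gamma=\int f\Big(1+\frac{k}{u-x}\Big)d\rho\leq\liminf_n\int f\Big(1+\frac{k}{u^n-x}\Big)d\rho^n\leq\limsup_n\int f\,dS_{P^n}\leq\int f\,dS_{\bar P}.$$
The first inequality uses lower semicontinuity and $u^n\leq u$. The second is the solvency of $P^n$. The third is the reverse Fatou lemma, since $w\mapsto(x-w)^+1\{x-c\leq w\}$ is upper semicontinuous and is bounded by $x$ for $w\geq0$.

So $\bar P$ is solvent and attains the supremum. For any solvent $P$, the schedule $P\vee\bar P$ is solvent and cannot improve on the supremum. The claim follows. ∎

**Lemma A.4.** *Almost surely, $x>\bar P(t)$ implies $\bar u=\bar P(t)$.*

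*Proof.* Otherwise, for some $\eta>0$, the event $\min(x,\bar u)\geq\bar P(t)+\eta$ has positive probability. By Lusin's theorem, it contains a compact set of positive probability on which $t$ is continuous. Let $D$ be the image of this set under $t$, and put $Q=\bar P+\eta1_D$.

Take $m\in D$ and a type $\theta$ with $t=m$ and $\min(x,\bar u)\geq Q(m)$. Consider any $\theta'$. If $x'<x$, then (2.2) gives $Q(m)-k'(m)\leq\bar u(\theta')$. If $x'\geq x$, then $Q(m)-k'(m)\leq x'$.

Hence $O_Q\cap\{u_Q>\bar u\}$ is empty, and $Q$ is solvent by Lemma A.2. Since $\Pr(t\in D)>0$, this contradicts Lemma A.3. ∎

**Lemma A.5.** *Some plan at $\bar P$ has load $S^\circ_{\bar P}$ and a marginal on $M$ that is absolutely continuous with respect to $S^\circ_{\bar P}$.*

*Proof.* Write $P,s,S^\circ$ for $\bar P,s_{\bar P},S^\circ_{\bar P}$. By (F1), make $x$, $P$, and $\max\{\bar u,x,x-c\}$ continuous. Then $s$ is lower semicontinuous and $\{s=0\}$ is closed. We first show that, for every compact $R\subseteq M$, the restriction $S^\circ|_R$ is the load of a plan.

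*Step 1: a separating multiplier.* The plans carried by $\Theta\times R$ form a weakly compact convex set. The function $P(m)-x$ is bounded and continuous on $\{s=0\}\cap(\Theta\times R)$. So their loads form a weakly compact convex set $\mathcal L$. It contains every nonnegative measure lying below one of its elements.

Suppose $S^\circ|_R\notin\mathcal L$. Separation gives a continuous function $\lambda$ on $R$ with
$$\sup_{L\in\mathcal L}\int\lambda\,dL<\int_R\lambda\,dS^\circ.$$
Replacing $\lambda$ by $\lambda^+$ leaves the left side unchanged and does not lower the right side. So take $\lambda\geq0$.

For $\epsilon\geq0$, define
$$w_\epsilon(\theta)=\max\{\lambda(m)(P(m)+\epsilon-x):\ m\in R,\ s(\theta,m)\leq\epsilon\},$$
with value zero if the set is empty. This function is nonnegative, bounded, and Borel. Compactness of $R$ gives $w_\epsilon\downarrow w_0$ as $\epsilon\downarrow0$. By measurable selection, the supremum above equals $\mathbb E(w_0)$. Also define
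$$A_\epsilon(D)=\mathbb E\big[\lambda(t)(x-P(t)-\epsilon)^+;\ x-c<P(t),\ t\in D\cap R\big].$$
Its total mass increases to $\int_R\lambda\,dS^\circ$ as $\epsilon\downarrow0$. We can therefore fix $\epsilon>0$ with $\mathbb E(w_\epsilon)<A_\epsilon(R)$.

*Step 2: a price increase.* Add to the measure $w_\epsilon\Pr$ an isolated dummy type $*$ of mass $A_\epsilon(R)-\mathbb E(w_\epsilon)>0$. Apply (F2) to this measure and $A_\epsilon$. Use the cost $\min(s,\epsilon)$ for real types and the cost $\epsilon$ for the dummy. Normalize $G(*)=0$.

The dummy's constraint gives $\delta\leq\epsilon$, with equality on a set of positive $A_\epsilon$-measure. Testing against a message in that set gives $G\geq0$. The equality in (F2) then gives $\delta\geq0$ almost everywhere.

Keep $\delta$ on a Borel set of full $A_\epsilon$-measure on which $\lambda>0$, $0\leq\delta\leq\epsilon$, and the inequality in (F2) holds. Set $\delta=0$ on the rest of $M$, and put $Q=P+\delta$. Then
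$$B\equiv O_Q\cap\{u_Q>\bar u\}=\Big\{\theta:\ \sup_m\,[\delta(m)-s(\theta,m)]>0\Big\}.$$

A manager in $B$ has a message with $\lambda>0$ and $s<\epsilon$, so she has $w_\epsilon>0$. For almost every such manager, $0<\sup_m(\delta-s)\leq G$. On her matched messages, $\min(s,\epsilon)=\delta-G<\epsilon$, and so $\delta-s=G$. These messages are therefore optimal for her at $Q$.

It follows that $\gamma=1_B\,\pi/w_\epsilon$ is a plan at $Q$ covering $B$. On matched pairs, $\lambda(m)(Q(m)-x)\leq w_\epsilon$. Hence $\lambda L_\gamma\leq A_\epsilon\leq\lambda S_Q$. Since $\gamma$ uses only messages with $\lambda>0$, we get $L_\gamma\leq S_Q$.

By Lemma A.2, $Q$ is solvent. But $Q(t)>P(t)$ with positive probability, which contradicts Lemma A.3. So $S^\circ|_R\in\mathcal L$.

*Step 3: removing compactness.* Take increasing compact sets $R_n$ that exhaust $S^\circ$, and plans $\gamma_n$ with loads $S^\circ|_{R_n}$. Put $\rho_n=(P(m)-x)\gamma_n$. For every Borel $E\subseteq\Theta$ and every $K>0$,
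$$\rho_n(E\times M)\leq K\Pr(E)+S^\circ(\{P>K\}).$$
So the $\rho_n$ are tight. A weak limit $\rho$ is carried by $\{s=0\}$ and has marginal $S^\circ$ on $M$.

For bounded continuous $f\geq0$ on $\Theta$ and $\eta>0$, the inequality
$$\int \frac{f}{P(m)-x+\eta}\,d\rho_n\leq\mathbb E(f)$$
passes to the limit. Letting $\eta\downarrow0$ shows that $\rho$ gives no mass to $\{P(m)=x\}$, and that $\rho/(P(m)-x)$ is the required plan. ∎

**Proof of Proposition 3.1.** In a truth-leaning equilibrium, managers in $O_P$ send optimal messages with probability one. Lemma A.1 then shows that $P$ is solvent. By Lemma A.3, it remains to support $\bar P$ as a truth-leaning equilibrium. Write $O,S,S^\circ$ for the objects at $\bar P$.

Let $\gamma^+$ be a plan witnessing solvency, restricted to $O$. Let $\gamma^-=\Pr(d\theta)\,\sigma^-(dm\mid\theta)$ be the plan from Lemma A.5. We combine them by a weighted version of the argument of Mendelsohn and Dulmage (1958).

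For Borel $\alpha:M\to[0,1]$, put
$$\beta_\alpha(\theta)=1-\int\alpha\,d\sigma^-(\cdot\mid\theta).$$
Let $l_\alpha$ and $s^\circ$ be the densities, with respect to $S$, of the load of $\beta_\alpha\gamma^+$ and of $S^\circ$. Both are at most one. Define $\Phi(\alpha)=(1-l_\alpha/s^\circ)^+$ where $s^\circ>0$, and $\Phi(\alpha)=0$ elsewhere.

The map $\Phi$ is increasing and continuous along increasing sequences. Iterating from zero gives a fixed point $\alpha$. Then $\gamma=\alpha\gamma^-+\beta_\alpha\gamma^+$ is a plan that covers $O$. Its load has density $\alpha s^\circ+l_\alpha=\max(s^\circ,l_\alpha)$, so
$$S^\circ\leq L_\gamma\leq S.$$

Let managers assigned by $\gamma$ follow it. The remaining managers lie outside $O$ and act as follows.

- Suppose $x>\bar P(t)$. By Lemma A.4, $\bar u=\bar P(t)<x$, so $\gamma$ never assigns this manager. She reports truthfully if $x-c<\bar P(t)$ and verifies if $x-c>\bar P(t)$. At equality, she reports truthfully with probability $\frac{d(L_\gamma-S^\circ)}{d(S-S^\circ)}(t)$ and verifies otherwise.
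- Suppose $x\leq\bar P(t)$. She verifies if $x-c\geq\bar u$. Otherwise, being outside $O$, she has $\bar u=\bar P(t)=x$ and reports truthfully.

Every action is optimal. Only assigned managers misreport, and they have $\bar u\geq x$. On every set of messages, investors' gains on undervalued senders and their losses on overvalued senders both equal $L_\gamma$. Hence $\bar P(m)=\mathbb E(x\mid m)$. ∎

**Proof of Proposition 3.2.** Suppose $Q$ is credible against the maximal equilibrium. Managers in $O_Q\cap\{u_Q>\bar u\}$ have $u_Q>\bar U$, so they send fresh messages. By Lemmas A.1 and A.2, $\bar P\vee Q$ is solvent. Then $u_Q\leq\bar u$ almost surely, a contradiction.

Next, let $(P,\sigma)$ be an equilibrium with payoff $U$ and $\Pr(\bar U>U)>0$. Offer $Q=\bar P$. Let managers in $B=\{\bar u>u_P\}$ send the messages prescribed by $\bar\sigma$, and let all others stay. Conditions (a) and (c) hold.

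For (b), let $D$ be the analytic set of truthful messages of managers outside $B$ who have $x>\bar P(t)=\bar u$. Take $m\in D$ and such a manager $\theta$. Any sender $\theta'$ of $m$ with $x'<\bar P(m)$ satisfies
$$u_P(\theta')\geq u_P(\theta)-k'(m)\geq\bar P(m)-k'(m)=\bar u(\theta'),$$
so she is outside $B$. Thus, on $D$, no overvalued sender joins the neologism. Off $D$, every undervalued sender joins. In both cases (b) holds.

A neologism-proof equilibrium therefore has $U\geq\bar U$. If it is truth-leaning, Proposition 3.1 gives equality.

Finally, let costs be diffuse and let $(P,\sigma)$ be neologism-proof. Consider an auxiliary economy in which the verification payoff is changed to $U$ for managers with $U\geq x$. There $O_P$ is empty, so $P$ is solvent. Let $(Q,\tau)$ be the maximal equilibrium of the auxiliary economy. Since $u_Q\geq u_P$ almost surely, we may replace $Q$ by $Q\vee P$.

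The pair $(Q,\tau)$ satisfies (a)–(c) against $(P,\sigma)$. Hence $u_Q\leq U$, and so $U_Q=U$, almost surely. In the original economy, the actions used under $\sigma$ are then optimal at $Q$, at unchanged prices. The messages used under $\tau$ are also optimal at $Q$.

By diffuseness, all of a manager's optimal actions have the same gross price $g$, where the gross price of verification is $x$. Let $p$ be her probability of sending a message under $\tau$. Bayes' rule for $\sigma$ and for $\tau$ gives
$$\mathbb E(x-g)=0=\mathbb E[(x-g)p].$$
If $p<1$, then $g\geq x$: either $U\geq x$, or verification is optimal in the original economy. Therefore $(x-g)(1-p)=0$ almost surely.

On $O_Q$ we have $g>x$, so $p=1$. By Lemma A.1, $Q$ is solvent in the original economy. Thus $U=U_Q\leq\bar U$. ∎

**Proof of Proposition 3.3.** Let $(P,\sigma)$ be truth-leaning, and put
$$\Sigma_m(w)=\mathbb E[(x-w)^+;\ t=m,\ c=\infty].$$
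This function is strictly decreasing where it is positive. Call $m$ *active* if it is sent with positive probability by managers with $x\neq P(m)$. By Bayes' rule, an active message has both undervalued and overvalued senders.

Undervalued senders are truthful and have $c=\infty$. At an active message $m$, applying (2.2) to an overvalued sender shows that every manager with $t=m$ and $x>P(m)$ has $u_P=P(m)$. Those with $c=\infty$ therefore send $m$. So the total overpayment at an active message is $\Sigma_m(P(m))>0$.

By Lemma A.4, the total overpayment under $\bar\sigma$ is $\Sigma_m(\bar P(m))$ at every message. A message active under $\bar\sigma$ is also active under $\sigma$, because its undervalued senders have $u_P\leq\bar u<x$ and $c=\infty$.

Let $A_0$ be the set of messages active under $\sigma$. Let $\Delta\geq0$ be the maximum of $\bar P-P$ on $A_0$, with $\Delta=0$ if $A_0$ is empty.

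Suppose $\Delta>0$, and let $A\subseteq A_0$ be the set of maximizers. Consider a manager who sends $m\in A$ under $\sigma$ and has $x<P(m)$. She has $u_P\geq\max(x,x-c)$ and $\bar u\geq u_P+\Delta$. Under $\bar\sigma$ she therefore sends some $m'$ at which she is overvalued. Almost surely $m'\in A_0$, and so
$$P(m')-k(m')\geq\bar u-\Delta\geq u_P.$$
Both inequalities must be equalities. Thus $m'\in A$, and $m'$ is optimal at $P$. Diffuseness gives $P(m')=P(m)$, so her overpayment rises by $\Delta$. Summing over these managers,
$$\sum_{m\in A}\Sigma_m(\bar P(m))\geq\sum_{m\in A}\Sigma_m(P(m)).$$
This is impossible because $\bar P>P$ on $A$. Hence $\Delta=0$.

A manager who verifies or sends a message in $A_0$ under $\bar\sigma$ now obtains $\bar U$ at $P$ as well. Almost every other manager is priced at $x$ under $\bar\sigma$, so she has $\bar U\leq x$. If $U_P<\bar U$ for her, she is truthful and undervalued under $\sigma$. Then $t\in A_0$ almost surely, and $\bar P(t)=P(t)<x$. Lemma A.4 gives $\bar u=P(t)$, and so $\bar U\leq U_P$, a contradiction. This proves uniqueness.

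For the last claim, a manager in $B$ with $x\geq q$ has $\bar U<x$. She therefore has $c=\infty$ and sends her truthful message $j$, with $\bar P(j)<q$. By (2.1), every overvalued sender $\theta'$ of $j$ satisfies
$$q-k'(m)\geq q-k(m)-k'(j)>\bar P(j)-k'(j),$$
so she is in $B$. The members of $B$ who send $j$ thus have mean value at most $\bar P(j)<q$. All members of $B$ who do not send such a message have $x<q$. ∎

**Proof of Corollary 3.1.** Because $\ell>\eta$, inequality (2.1) is strict whenever $t'\neq t$, $m\neq t$, and its right side is finite. Suppose a manager weakly prefers some false message to her truthful message $t$. Then no manager with $t'\neq t$ sends $t$. Managers with $\ell=c=\infty$ do send it, so $P(t)=v(t)$.

Every equilibrium is therefore truth-leaning. The shocks $\varepsilon_m$ make costs diffuse. Propositions 3.1 and 3.3 give existence and a unique payoff, and the payoffs of managers with $\ell=c=\infty$ determine $P$. ∎

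**Proof of Proposition 3.4.** Proposition 3.1 shows that (i) implies (ii). Suppose (i) fails. Then there are technologies $l,h$ and a message $m$ with
$$k_l(m)\geq a+b+3\epsilon,\qquad a=k_l(t_h)<\infty,\qquad b=k_h(m)<\infty,$$
for some $\epsilon>0$. Necessarily $m\notin\{t_l,t_h\}$. Let $w$ be a technology with $t_w=m$, and put $z=a+3\epsilon$. Consider three types:

| Technology | Value | Verification payoff |
|---|---|---|
| $l$ | $\epsilon$ | $-\infty$ |
| $h$ | $z$ | $-\infty$ |
| $w$ | $z+2b+2\epsilon$ | $z$ |

Give $h$ and $w$ equal mass, so that their mean value is $z+b+\epsilon$. Choose the mass of $l$ so that the mean value of $l$ and $h$ is $z-\epsilon$.

For every technology, also add managers with value zero and a verification payoff above all values. They verify in every equilibrium, and they make zero a feasible belief after any unused message. Price unused messages at zero. There are two truth-leaning equilibria.

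1. Types $l$ and $h$ send $t_h$ at price $z-\epsilon$, and $w$ verifies. The payoffs of $(l,h,w)$ are $(2\epsilon,\ z-\epsilon,\ z)$.
2. Types $h$ and $w$ send $m$ at price $z+b+\epsilon$, and $l$ sends $t_l$ at price $\epsilon$. The payoffs are $(\epsilon,\ z+\epsilon,\ z+b+\epsilon)$. Type $l$ would obtain at most $\epsilon$ by sending $m$.

Suppose an equilibrium is weakly better than both. Then $w$ does not verify, and every message she sends has price at least $z+b+\epsilon$. Every message sent by $h$ has price above $z$. It must therefore also be sent by $w$, and so has price at least $z+b+\epsilon$. Type $l$ receives a price of at least $2\epsilon$. The mean price of the three types then exceeds their mean value, which contradicts Bayes' rule. ∎

**Proof of Corollary 3.2.** (i) The change leaves $O_{\bar P}=\{\bar u>x\}$ unchanged and weakly raises $S_{\bar P}$. So $\bar P$ remains solvent, and $\bar u$ weakly rises. The set $\{x-c>\bar u\}$ therefore shrinks.

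(ii) Let $P=\min(\bar P,v)$, so that $S_P=S_{\bar P}$. The original plan for $O_{\bar P}$ uses only messages with $\bar P<v$, and these messages are false for their senders.

After the change, a manager in $O_P$ has $x<u_P\leq\bar u-e$. She belonged to $O_{\bar P}$, and her assigned messages still yield $\bar u-e$. So $P$ is solvent after the change, and Lemma A.3 gives the first claim. By Lemma A.4, a manager with $c>0$ strictly prefers verification exactly when $x-c>\min\{\bar P(t),x\}$. This gives the second. ∎

**Proof of Proposition 4.1.** The cone $\mathcal K$ is closed, convex, closed under maxima and minima, and contains the constants. So $\Pi$ is continuous and order preserving. For $\varphi\in\mathcal K$, we have $\varphi=\Pi(\varphi+g)$ if and only if
$$\mathbb E(g\varphi)=0\qquad\text{and}\qquad\mathbb E(g\chi)\leq0\quad\text{for all }\chi\in\mathcal K.\tag{A.1}$$

Since $c\geq0$, the map $F$ is nondecreasing and right-continuous, with $0\leq F(\varphi)\leq x$ for $\varphi\geq0$. Hence $\varphi_n$ decreases to a fixed point $\varphi_\infty$. By induction,
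$$0\leq\varphi\leq\Pi F(\varphi)\quad\text{implies}\quad\varphi\leq\varphi_\infty.\tag{A.2}$$

Let $\varphi\geq0$ be a fixed point, and put $g=F(\varphi)-\varphi$. By (A.1), the measures $\nu^\pm=\mathbb E[g^\pm;\ t\in\cdot\,]$ have equal mass, and $\int\chi\,d\nu^+\leq\int\chi\,d\nu^-$ for all bounded nondecreasing Borel $\chi$. By Strassen's theorem (Strassen 1965; Kamae, Krengel and O'Brien 1977), they are the marginals of a measure $\pi$ on pairs $m\preceq t$. Since $\mathbb E(g\varphi)=0$, we have $\varphi(m)=\varphi(t)$ for $\pi$-almost every pair.

Set $P=\varphi$ on a Borel set of probability one where $\varphi$ is nondecreasing, and $P=0$ elsewhere. Let managers with $x-c>\varphi(t)$ verify. Among the rest, those with $g\geq0$ report truthfully, and those with $g<0$ draw $m$ from $\pi(\cdot\mid t)$. These choices are optimal and truth-leaning. Gains and losses on each set of messages both equal $\nu^+$. So this is an equilibrium, and in particular $\varphi_\infty\leq\bar u$.

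Conversely, $\bar u\in\mathcal K$, because it equals $\mathbb E(x\mid m)$ for senders and lies in $[0,x]$ for verifiers. Let $p$ be the probability of sending a message under $\bar\sigma$, and put $g=(x-\bar u)p$. Weight each overvalued sender by $\bar u-x$. This gives a measure $\pi$ on pairs $m\preceq t$ with $\bar u(m)=\bar u(t)$.

By Bayes' rule and truth-leaning, the marginals of $\pi$ are $\mathbb E[g^\pm;\ t\in\cdot\,]$. Hence
$$\mathbb E(g\chi)=\int[\chi(m)-\chi(t)]\,d\pi,$$
which gives (A.1) for $\bar u$. Since $c\geq0$, we have $\bar u+g\leq F(\bar u)$. Thus $\bar u\leq\Pi F(\bar u)$, and (A.2) completes the proof. ∎

**Proof of Proposition 4.2.** We use the following fact. Let $J(\varphi)=\mathbb E[j(\theta,\varphi(t))]$, with $j$ continuous in its second argument. Take a family of functions that is closed under countable maxima and minima, and on which $j$ is dominated by an integrable function. Then $J$ attains its infimum on this family.

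To see this, choose $\psi_n$ within $2^{-n}$ of the infimum. The identity $J(\varphi\vee\chi)+J(\varphi\wedge\chi)=J(\varphi)+J(\chi)$ puts $\psi_n\vee\dots\vee\psi_N$ within $2^{1-n}$ of it. By dominated convergence, $\limsup_n\psi_n$ is a minimizer.

(i) Suppose $\mathbb E(x\mid B)\geq q$. Put $g_q=(x-q)\,1\{x-c\leq q,\ \bar u<q\}$. Since $c\geq0$, we have $\mathbb E[g_q;\ t\in A]\geq0$. Let $A'$ maximize $\mathbb E[g_q;\ t\in A']$ among sets whose indicator is in $\mathcal K$, taking $A'=A$ if the maximum is zero. Then $D=A'\cap\{\bar u<q\}$ has positive probability.

Put $\varphi=\max(\bar u,\,q1_{A'})$, $\chi=\Pi F(\varphi)$, and $\omega=(\varphi-\chi)^+$. The projection inequality, tested at $\chi\vee\varphi$, gives
$$\mathbb E(\omega^2)\leq-\mathbb E[(F(\varphi)-\varphi)\,\omega].\tag{A.3}$$
We show that $\mathbb E[(F(\varphi)-\varphi)\,\omega]\geq0$.

On $D$, we have $F(\varphi)-\varphi=g_q$ and $\omega=\int_{-\infty}^q1\{\chi\leq a\}\,da$. Maximality of $A'$ gives $\mathbb E[g_q;\ t\in A',\ \chi\leq a]\geq0$ for each $a$. So $D$ contributes a nonnegative amount.

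Off $D$, we have $\varphi=\bar u$. Let $\pi$ be the Strassen coupling for the fixed point $\bar u$, and put $\tilde\omega=\omega1_{D^c}$. The contribution is $\int[\tilde\omega(m)-\tilde\omega(t)]\,d\pi$. It is nonnegative because, on coupled pairs, $\bar u(m)=\bar u(t)$, $\chi(m)\leq\chi(t)$, and $m\in D$ implies $t\in D$.

Thus (A.3) gives $\varphi\leq\Pi F(\varphi)$. By (A.2), $\varphi\leq\bar u$, which fails on $D$.

(ii) A schedule with finite loss has $u_P\in\mathcal K$. It therefore suffices to minimize
$$J(\varphi)=\mathbb E\big[(x-\max\{\varphi(t),\,x-c\})^2\big]$$
over nonnegative $\varphi\in\mathcal K$. For $\varphi,\chi\in\mathcal K$,
$$J(\chi)\leq J(\varphi)+\mathbb E[(F(\varphi)-\chi)^2]-\mathbb E[(F(\varphi)-\varphi)^2].$$
This holds pointwise. If $x-c\leq\varphi$, the right side is $(x-\chi)^2$, which bounds the loss at $\chi$. Otherwise, the right side is $c^2+(\varphi-\chi)^2$. In that case the loss at $\chi$ is at most $c^2$ when $\chi\leq x$, and at most $(\chi-\varphi)^2$ when $\chi>x$.

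So replacing $\varphi$ by $\Pi F(\varphi)$ strictly lowers $J$ unless $\varphi$ is a fixed point. The replacement lies between $0$ and $\Pi x$. By the fact above, a minimizer exists in this interval. It must be a fixed point, and hence is a truth-leaning equilibrium payoff by Proposition 4.1. ∎

**Proof of Corollary 4.1.** Senders are priced at their mean value, and verifiers have $x\geq\bar U$. So $\mathbb E(x\mid\bar U)\geq\bar U$. Since $e\geq0$ is independent of $\theta$, it follows that $\mathbb E[x-y;\ \bar U-e=y]\geq0$ for each $y$.

Thus $\Gamma$ is right-continuous and jumps only upward. Also $\Gamma(0)\geq0$, and $\Gamma(y)\to-\infty$ as $y\to\infty$. So $y^*$ exists and $\Gamma(y^*)=0$, which is Bayes' rule for silence.

Among senders of a given message, $\bar U$ is constant. The decision to speak therefore depends only on $e$, and the prices $\bar P$ remain Bayesian. All choices are optimal by construction.

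An offer of $q>y^*$ for silence earns at most $\Gamma(q)<0$. An offer of $q$ for evidence in $A$ attracts the set $\{t\in A,\ \bar U<q,\ e<q-y^*\}$. If this set has positive probability, its mean value is below $q$, by independence and Proposition 4.2(i). ∎
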